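# Faster Quantum Algorithm for the Approximate $k$-Mismatch Problem

Claude

*Autonomous unpublished manuscript*

## Abstract

The approximate $k$-mismatch problem takes a text of length $n$, a pattern of length $m$ and a parameter $\epsilon\in(0,1]$. If some substring is within Hamming distance $k$ of the pattern, one within distance $(1+\epsilon)k$ must be found. Habib and Shahriar solved this in quantum time $\tilde O(\epsilon^{-1}\sqrt{mn/k})$. For every constant $\gamma>0$, we give a worst-case algorithm with time (size) complexity
$$\tilde O\left(m^{\gamma}\,\epsilon^{-C}\left(\sqrt{n/k}+\sqrt{nk/m}\right)\right),$$
where $C$ depends only on $\gamma$. Variants use $\tilde O(m^\gamma\epsilon^{-1}\sqrt n)$ time or $\tilde O(m^\gamma\epsilon^{-2}\sqrt{n/k})$ queries. For constant $\epsilon$, up to the factor $\tilde O(m^\gamma)$, the first time bound is optimal for $k\le\sqrt m$ and the query bound is optimal for all $k\le m/3$.

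## 1 Introduction

Searching a text for a pattern in the presence of substitution errors is a basic string problem. Jin and Nogler [JN] gave a quantum algorithm for the exact $k$-mismatch problem with time $\tilde O(k\sqrt n)$, along with a lower bound of $\Omega(\sqrt{kn})$ queries. Kociumaka, Nogler and Wellnitz [KNW] matched the query bound with time $\tilde O(\sqrt{kn}+k^2\sqrt{n/m})$ and asked whether the term $k^2$ can be reduced. For the approximate problem, Habib and Shahriar [HS] obtained time $\tilde O(\epsilon^{-1}\sqrt{mn/k})$ by searching over all shifts.

All of these bounds are at least $\sqrt n$. Hidden shift algorithms do better on random inputs [Mon] and smoothed inputs [ACG]. Shang [Sha] handles constant noise on random strings, and also fixed strings whose correlations satisfy a fourth-moment bound.

In this paper, we go below $\sqrt n$ with no assumption on the strings. For constant $\epsilon$, and ignoring $m^\gamma$, we improve on [HS] by a factor of $\min(\sqrt m,m/k)$. For example, when $n=2m$ and $k=\sqrt m$, the best time above is $\tilde O(m^{3/4})$. Ours is $\tilde O(m^{1/4+\gamma})$, and $\Omega(m^{1/4})$ is necessary. When $k=m^{1-o(1)}$, we improve only the number of queries. For the exact problem, we replace the term $k^2$ of [KNW] by $k^{3/2}$, again at the cost of a factor $m^\gamma$.

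## 2 Notations and Basic Definitions

Strings are indexed from $0$, and $[i..j)$ is the set of integers $x$ with $i\le x<j$. Logarithms have base $2$. We write $\mathrm e(x)=\exp(2\pi\mathrm ix)$. The distance from a real number $x$ to the nearest integer is $\|x\|$, and the Euclidean length of a vector $v$ is $|v|$. A string is *primitive* if it is not a power of a shorter string.

Time means circuit size. A symbol has $\tilde O(1)$ bits and can be queried in $\tilde O(1)$ time, where $\tilde O$ hides powers of $\log n$. Quantum random access memory (QRAM) is used only where stated. "W.h.p." means with probability $1-n^{-c}$ for an arbitrarily large constant $c$.

**Definition 2.1 (Distances).** Let $\delta_H$ denote Hamming distance. For a pattern $P$ and a text $T$, put
$$d(j)=\delta_H\big(P,T[j..j+m)\big),\qquad \partial(q)=\big|\{x\in[0..m-q):P[x]\ne P[x+q]\}\big|.$$
Thus $\partial(q)$ is small when $q$ is an approximate period of $P$.

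## 3 Problem Statement and Our Contribution

**Definition 3.1 (Approximate $k$-Mismatch [HS]).** We are given oracle access to $P$ and $T$, an integer $1\le k\le m$, and $\epsilon\in(0,1]$. With probability at least $2/3$, the algorithm must behave as follows.

- If $d(j)\le k$ for some $j$, it outputs $(j',1)$ with $d(j')\le(1+\epsilon)k$.
- If $d(j)>(1+\epsilon)k$ for all $j$, it outputs $(0,0)$.

For $\epsilon<1/k$ this is the exact problem. Our main result is the following.

**Theorem 3.2.** For every constant $\gamma\in(0,1)$, the approximate $k$-mismatch problem has quantum algorithms with each of these costs:

- **(a)** time $\tilde O\big(m^\gamma\epsilon^{-C}(\sqrt{n/k}+\sqrt{nk/m})\big)$, where $C=2^{O(1/\gamma)}$;
- **(b)** time $\tilde O(m^\gamma\epsilon^{-1}\sqrt n)$;
- **(c)** $\tilde O(m^\gamma\epsilon^{-2}\sqrt{n/k})$ queries;
- **(d)** time $\tilde O\big(m^\gamma(\sqrt{kn}+k^{3/2}\sqrt{n/m})\big)$ with QRAM, for every $\epsilon$.

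If $k\le m/3$, every quantum algorithm needs $\Omega(\sqrt{n/k})$ queries.

Here is the idea. Fix an unknown occurrence $j^*$. If $\partial(q)$ is much larger than $k$, the positions violating the period $q$ reappear in $T$, shifted by $j^*$ and with little noise. From them we learn $\theta j^*\bmod 1$ for a frequency $\theta$ that distinguishes $j^*$ from $j^*+q$. Lattice reduction describes the shifts consistent with what we have learned and proposes the next $q$.

After $O(\log m)$ rounds, the remaining candidates differ only by approximate periods. Either about $k$ candidates remain, or $P$ is nearly periodic. In both cases we take samples once and reuse them throughout the final search. The costs $\sqrt{m/k}$ and $\sqrt k$ therefore add instead of multiplying.

## 4 Necessary Results

We freely use deferred measurement, sorting networks, quantum minimum finding [DH], and the approximate quantum Fourier transform for any modulus [HH]. Numerical and Fourier transform errors are made inverse-polynomially small and then ignored.

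**Theorem 4.1 (Amplitude Amplification [BHMT]).** Suppose that a circuit of size $t$ raises a flag with probability $p$. Given $p_0>0$, there is a procedure of size $\tilde O(t/\sqrt{p_0})$ that either fails or returns the circuit's output state conditioned on the flag. It succeeds w.h.p. if $p\ge p_0$. For every $p$, its success probability is $\tilde O(p/p_0)$.

**Theorem 4.2 (Counting [BHMT]).** If a predicate holds for $t$ out of $N$ elements, then $\tilde O(M)$ evaluations give, w.h.p., a nonnegative estimate of $t$ with error $O(\sqrt{tN}/M+N/M^2)$.

**Theorem 4.3 (Structure of Occurrences [CKW]).** Take a pattern of length $m'$, a text of length $n'$, and an integer $1\le k'\le m'$. Either there are at most $576(n'/m')k'$ occurrences with at most $k'$ mismatches, or the pattern is at distance less than $2k'$ from a prefix of $Q^\infty$, where $Q$ is primitive and $|Q|\le m'/(128k')$.

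**Theorem 4.4 (Lattice Reduction [LLL]).** In polynomial time, a basis of a rational lattice can be replaced by a basis $b_1,\dots,b_s$ whose Gram–Schmidt coefficients have absolute value at most $1/2$ and whose Gram–Schmidt vectors satisfy $|b_i|\le2^{(l-1)/2}|b_l^*|$ for all $i\le l$.

**Theorem 4.5 (Threshold Search [BO]).** Let $0\preceq A_1,\dots,A_M\preceq I$ be known observables, with $M\le n$. Suppose that one has expectation greater than $\theta$ in an unknown state. Then $\tilde O(\xi^{-2})$ copies of the state suffice to find, w.h.p., one with expectation greater than $\theta-\xi$.

## 5 Our Result

### 5.1 Blocks and Basic Routines

Distances are integers, so we may assume $\epsilon\ge1/(2k)$. Fix $a=\lceil3/\gamma\rceil$. Let $B$ be the least power of two with $B^a\ge4m$, and put
$$N=B^a,\qquad \ell=\lceil\sqrt{\log m}\rceil,\qquad L=2^\ell,\qquad W=\lfloor m/L^{17}\rfloor,$$
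$$h=\ell(\lfloor\log m\rfloor+1),\qquad K=L^{16}k,\qquad K'=4hK.$$
The notation $\hat O$ hides powers of $L\log n$. All hidden constants and exponents may depend on $a$. Since $B=O(m^{1/a})$, we have $\hat O(B^2)\subseteq\tilde O(m^\gamma)$.

Until Section 5.6 we work on a single *block*. That is, we assume that $m$ exceeds a sufficiently large constant, that $k\le m/L^{18}$, that $|T|\le m+W$, and that $d(j^*)\le k$ for some fixed unknown $j^*\in[0..W]$.

Call $j$ *good* if $d(j)\le(1+\epsilon/2)k$. We will output a good shift with probability $\Omega(1/\log m)$ within each of four budgets:

| Budget | Cost for one block |
|---|---|
| (a) | time $\hat O\big(B^2\epsilon^{-O(2^a)}(\sqrt{m/k}+\sqrt k)\big)$ |
| (b) | time $\hat O(B^2\epsilon^{-1}\sqrt m)$ |
| (c) | $\hat O(B^2\epsilon^{-2}\sqrt{m/k})$ queries |
| (d) | time $\hat O\big(B^2(\sqrt{mk}+k^{3/2})\big)$ with QRAM |

A set is *local* if it lies in a universe of size $\tilde O(m)$ and membership can be tested in $\tilde O(1)$ time. To *pad* a set is to add $k$ dummy elements.

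**Lemma 5.1.** Let $S$ be local, let $k\le u=\tilde O(m)$, and let $0<\xi\le1/2$. The following routines succeed w.h.p.

1. **Count** estimates $|S|$ within $\xi\max(|S|,u)$ in time $\tilde O(\xi^{-1}\sqrt{m/u})$.
2. **Sample** prepares the uniform superposition over $S$ in time $\tilde O(\sqrt{m/k})$, provided $|S|\ge k$. A local set of size $\hat O(k)$ can be listed in time $\hat O(\sqrt{mk})$.
3. **Cut** takes $S\subseteq[0..|T|)$, a position $c$, and a target $v\in[0,u]$, where $\xi u\ge2$. In the time of Count, it finds $r\ge c$ with $|S\cap[c..r)|\le v+\xi u$, such that $|S\cap[c..r)|\ge v-\xi u$ or $r=|T|$. It works symmetrically to the left of $c$.
4. **Trim** takes $S\subseteq[0..|T|)$ with $|S\cap[j^*..j^*+m)|\le u$. In time $\tilde O(\sqrt{m/k})$, it finds an interval $J$ with $[j^*..j^*+m)\subseteq J\subseteq[0..|T|)$ and $|S\cap J|\le12u$.
5. **Sum** takes $|S|\le u=\hat O(k)$ and weights $0\le w(j,x)\le H=\tilde O(1)$, computable in $\tilde O(1)$ time, for $O(m)$ indices $j$. In time $\hat O(\xi^{-2}\sqrt{m/k})$, it draws $\hat O(\xi^{-2})$ samples. Their scaled total weight estimates $\sum_{x\in S}w(j,x)$ within $\xi k$, simultaneously for all $j$.

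*Proof.* Count and Sample follow from Theorems 4.2 and 4.1. To list a set, pad it, draw $\hat O(k)$ samples, and sort them.

For Cut, call $r$ *low* if the estimate of $|S\cap[c..r)|$, taken with accuracy $\xi/4$, is at most $v$. Treat $c$ as low. Return $|T|$ if it is low. Otherwise, binary search finds a low $r$ such that $r+1$ is not low. The true count at $r$ then lies between $v-\xi u/4-1$ and $v+\xi u$.

For Trim, run Cut on both sides of $\lfloor m/2\rfloor$ with target and scale $4u$ and accuracy $1/2$. Each side contains at most $6u$ elements. Each side also contains at least $2u$ elements or reaches the end of $T$, so it covers its part of the occurrence.

For Sum, pad $S$ with elements of weight zero and count the padded set within $\xi k/(2H)$. By Hoeffding's inequality and a union bound, the samples give every mean weight within $\xi k/(4u)$. Multiply the two estimates. ∎

With $u=2k$ and $\xi=\epsilon/16$, Count separates $d(j)\le t$ from $d(j)>t+\epsilon k/2$ for any $t\le3k/2$. This *distance test* is essentially the decider of [HS]. It takes time $\tilde O(\epsilon^{-1}\sqrt{m/k})$.

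### 5.2 Fourier Samples and Phase Prediction

The next measurement goes back to Ettinger and Høyer [EH], and Shang [Sha] uses this form of it on whole strings. We apply it to selected positions.

**Lemma 5.2 (Fourier Samples).** Let $X,Y\subseteq[0..3m)$ be local with $\sigma=|X|+|Y|\ge k$. Let their elements carry labels computable in $\tilde O(1)$ time, and let $4m\le N'\le m^{O(1)}$. Counting only pairs with equal labels, and taking congruences modulo $N'$, define
$$\operatorname{cor}(j)=\frac2\sigma\big|\{(x,y)\in X\times Y:y-x\equiv j\}\big|,$$
$$\operatorname{aut}(q)=\frac1\sigma\big|\{(x,x')\in X^2\sqcup Y^2:x'-x\equiv q\}\big|.$$
In time $\tilde O(\sqrt{m/k})$ we can sample $(\omega,z)\in\mathbb Z_{N'}\times\mathbb C$ such that $|z|=2$, $|\mathbb E[z\mid\omega]|\le1$, and
$$\mathbb E[z\,\mathrm e(-\omega j/N')]=\operatorname{cor}(j),\qquad \mathbb E[\mathrm e(-\omega q/N')]=\operatorname{aut}(q).$$

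*Proof.* Use Sample to prepare
$$|\psi\rangle=\sigma^{-1/2}\Big(\sum_{x\in X}|0,x,\text{label}(x)\rangle+\sum_{y\in Y}|1,y,\text{label}(y)\rangle\Big).$$
Fourier transform the position and measure it to get $\omega$. With equal probability, measure the Pauli observable $\mathsf X$ or $\mathsf Y$ on the first qubit. Let $z$ be the outcome multiplied by $2$ or $2\mathrm i$, respectively.

Given $\omega$, the mean of $z$ is the expectation of $\mathsf X+\mathrm i\mathsf Y=2|0\rangle\langle1|$ in a qubit state, so its modulus is at most $1$. The Fourier transform turns the shift $V:|x\rangle\mapsto|x+1\rangle$ into multiplication by $\mathrm e(\omega/N')$. The two expectations therefore equal $\langle\psi|(2|0\rangle\langle1|\otimes V^{-j})|\psi\rangle$ and $\langle\psi|V^{-q}|\psi\rangle$. These are the stated counts. ∎

We process these samples with the pairing rule of [BKW, Kup], which [Sha] also applies to them. The version below predicts a single phase. It works for an arbitrary distribution of frequencies, even when the samples do not determine the shift.

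**Lemma 5.3 (Prediction).** Let $(\omega,z)\in\mathbb Z_N\times\mathbb C$ be random with $|z|\le2$. Let $\mu$ be the law of $\omega$, and suppose $f(\omega)=\mathbb E[z\mid\omega]$ satisfies $|f|\le1$. Assume that
$$\mathbb E|f(\omega)-\beta\chi(\omega)|\le\zeta$$
for a known $\zeta\in(0,1)$, an unknown $\beta\in[0,1]$, and an unknown character $\chi$ of $\mathbb Z_N$.

Given $\omega_0$ and $O(B\zeta^{-3})$ independent samples, a classical algorithm computes a number $Z$ in time $\tilde O(B^2\zeta^{-4})$. If $\omega_0$ is independent of the samples and its law is pointwise at most $3\mu$, then
$$\mathbb E\big|Z-\beta^{2^a-1}\chi(\omega_0)\big|=O(\zeta).$$

*Proof.* Let $Z$ be the average of $\lceil\zeta^{-2}\rceil$ independent runs of Algorithm 1 on the same $\omega_0$.

> **Algorithm 1: Predict$(\omega_0)$**
>
> 1. Let $M=\lceil B/\zeta\rceil$. Insert $\omega_0$ at a uniformly random index $I$ among the frequencies of $M-1$ fresh samples. Each index starts as a group of its own.
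> 2. For $t=1,\dots,a$, greedily pair groups whose signed sums agree modulo $B^t$. Merge each pair, negating the signs of one member. Discard unpaired groups. The pairing depends only on the list of frequencies.
> 3. If $I$ was discarded, return $0$. Otherwise its group gives a relation $\omega_0=\sum\pm\omega_i$ in $\mathbb Z_N$ with $2^a-1$ terms. Return the product of the corresponding $z_i$, conjugating those with a minus sign.

By scanning all pairs, one run takes time $\tilde O(M^2)$ without QRAM.

It suffices to treat $\omega_0\sim\mu$. The $M$ frequencies are then independent with law $\mu$, and $I$ is uniform and independent of them. Round $t$ discards at most $B$ groups of size $2^{t-1}$. So $I$ is discarded with probability at most $2^aB/M\le2^a\zeta$.

Condition on $I$ and all frequencies, and suppose that $I$ survives. The $z_i$ are independent, and their means have modulus at most $1$. The mean output therefore differs from $\beta^{2^a-1}\chi(\omega_0)$ by at most the sum of $|f(\omega_i)-\beta\chi(\omega_i)|$ over the group of $I$. The groups are disjoint and have size $2^a$, so the expected contribution of this sum is at most $2^a\zeta$.

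Hence the bias given $\omega_0$ has expected modulus at most $2^{a+1}\zeta$. Each output has modulus at most $2^{2^a}$, so the average has conditional standard deviation $O(\zeta)$. ∎

### 5.3 Finding the Candidates

We first show that any shift far from being a period yields information about $j^*$. Put $\tau=L^{-7}$.

**Lemma 5.4.** Suppose that $0<q\le m/4$ and $\partial(q)\ge K$. In time $\hat O(B^2\sqrt{m/k})$, with probability $1-O(1/L)$, we can find dyadic rationals $\theta,\phi$ with $O(\log m)$ bits such that
$$\|\theta q\|\ge1/6\qquad\text{and}\qquad\|\theta j^*-\phi\|\le\tau.$$

*Proof.* Put $\eta=L^{-16}$ and consider the local sets
$$X=\{x\in[0..m-q):P[x]\ne P[x+q]\},\qquad S=\{y\in[0..|T|-q):T[y]\ne T[y+q]\}.$$
Let $Y^*=S\cap[j^*..j^*+m-q)$. Then $|Y^*\triangle(X+j^*)|\le2k\le2\eta|X|$. We do not know $j^*$, so we first approximate $Y^*$.

Choose an integer $c\in[m/4,m/2]$ uniformly. By Markov's inequality, $|X\cap[c-W..c)|\le\eta|X|$ with probability $1-O(1/L)$. As $0\le j^*\le W$, the sets $X$ and $Y^*$ then have the same number of elements on each side of $c$, up to $O(\eta|X|)$.

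Use Count to find $u\in[2|X|,6|X|]$, and to estimate the number of elements of $X$ on each side of $c$ within $\eta u$. With these targets and accuracy $\eta$, apply Cut to $S$ on both sides of $c$. Let $Y$ be the part of $S$ between the cuts. On each side of $c$, the sets $Y$ and $Y^*$ are nested and their sizes differ by $O(\eta|X|)$. Hence $|Y\triangle Y^*|=O(\eta|X|)$.

Apply Lemma 5.2 with modulus $N$, labelling $x\in X$ by $P[x]$ and $y\in Y$ by $T[y]$. At most $k$ labels disagree at shift $j^*$, so $\operatorname{cor}(j^*)\ge1-O(\eta)$. For $\chi(\omega)=\mathrm e(\omega j^*/N)$ and $f(\omega)=\mathbb E[z\mid\omega]$, this gives
$$\mathbb E|f(\omega)-\chi(\omega)|^2\le2-2\operatorname{cor}(j^*)=O(\eta).$$
Thus Lemma 5.3 applies with $\beta=1$ and $\zeta=\Theta(L^{-8})$.

By the definition of $X$, two of its elements that differ by $q$ have different labels. The same holds for $Y$. Therefore
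$$\mathbb E\cos(2\pi\omega q/N)=\operatorname{aut}(q)=0.$$
The cosine exceeds $1/2$ whenever $\|\omega q/N\|<1/6$. So $\|\omega q/N\|\ge1/6$ with probability at least $1/3$.

Draw samples until such a frequency $\omega_0$ appears, which takes $O(\log n)$ attempts w.h.p. Its law is at most $3\mu$. By Lemma 5.3 and Markov's inequality, $|Z-\chi(\omega_0)|\le\tau$ with probability $1-O(1/L)$. Take $\theta=\omega_0/N$, and let $\phi$ approximate $\arg(Z)/(2\pi)$ within $\tau/2$. ∎

We combine these constraints in a lattice of the kind used for the hidden number problem [BV], rounding as in [Bab]. The point is to keep the rank at most $\ell+1$, so that lattice reduction loses only powers of $L$.

**Theorem 5.5 (Candidates).** In time $\hat O(B^2\sqrt{m/k})$, with probability $1-o(1)$, we can find an integer $j_0$, nonzero integers $g_1,\dots,g_s$ with $s\le\ell$, and positive integers $C_1,\dots,C_s$ with the following properties. Put
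$$A=\Big\{\sum_ix_ig_i:x_i\in\mathbb Z,\ |x_i|\le C_i\Big\},$$
and call the numbers $2^e|g_i|$ with $1\le2^e\le C_i$ the *generators*. Then:

1. $j^*\in j_0+A$ and $|A|=\prod_i(2C_i+1)$;
2. $\sum_iC_i|g_i|\le m/4$;
3. $\partial(q)\le2K$ for every generator $q$.

*Proof.* After learning $(\theta_1,\phi_1),\dots,(\theta_r,\phi_r)$, define
$$\Gamma=\{(\tau q/W,\ \theta_1q-n_1,\dots,\theta_rq-n_r):q,n_1,\dots,n_r\in\mathbb Z\},\qquad t=(0,\phi_1,\dots,\phi_r).$$
For a vector $v$ of this form, write $\operatorname{sh}(v)=q$. Algorithm 2 maintains $v_0\in\Gamma$ and a basis $b_1,\dots,b_s$ of a sublattice $\Lambda\subseteq\Gamma$.

> **Algorithm 2: Candidates**
>
> Start with $r=0$, $v_0=0$, $s=1$ and $b_1=(\tau/W)$. Repeat the following.
>
> 1. Reduce the basis by Theorem 4.4.
> 2. While $s\ge1$ and $|b_s^*|>2L\tau$: round $\langle t-v_0,b_s^*\rangle/|b_s^*|^2$ to the nearest integer $x$, add $xb_s$ to $v_0$, and delete $b_s$.
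> 3. Write the orthogonal projection of $t-v_0$ onto the span of $\Lambda$ in the basis $b_i$. Round its coefficients and add the resulting vector to $v_0$.
> 4. Set $j_0=\operatorname{sh}(v_0)$, $g_i=\operatorname{sh}(b_i)$ and $C_i=\lfloor L^5\tau/|b_i|\rfloor$.
> 5. For each generator $q$, use Count to certify either $\partial(q)\le2K$ or $\partial(q)\ge K$. If all generators are of the first kind, return.
> 6. Otherwise, apply Lemma 5.4 to one of the second kind and record $(\theta,\phi)$. Replace each $v\in\{v_0,b_1,\dots,b_s\}$ by $(v,\theta\operatorname{sh}(v))$, and add $(0,\dots,0,1)$ to the basis.

We analyse the first $\lceil2\log m\rceil$ rounds. With probability $1-o(1)$, all subroutines in these rounds succeed. Assume that they do.

*The invariant.* Let $v^*$ be the vector of $\Gamma$ with $\operatorname{sh}(v^*)=j^*$ that is within $\tau$ of $t$ in each coordinate. Then $|v^*-t|\le\sqrt{r+1}\,\tau\le L\tau$. We claim that $v^*\in v_0+\Lambda$ throughout. This holds initially, and Steps 1, 3 and 6 preserve it. In Step 2, the number being rounded differs from the coefficient of $b_s$ in $v^*-v_0$ by at most $L\tau/|b_s^*|<1/2$. So Step 2 preserves it too.

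*The rank.* The map $\operatorname{sh}$ is injective on vectors of length less than $1/2$, since its kernel consists of integer vectors. Also $|\operatorname{sh}(v)|\le W|v|/\tau$.

Suppose that a round starts with $s\le\ell+1$. After Step 2, Theorem 4.4 gives
$$|b_i|\le2^{\ell/2}\cdot2L\tau\le L^2\tau.$$
The $L^s$ vectors $\sum x_ib_i$ with $0\le x_i<L$ have length at most $L^4\tau<1/2$. Their images under $\operatorname{sh}$ are distinct, so
$$L^s\le2L^4W+1\le m\le L^\ell.$$
Thus $s\le\ell$, and the next round again starts with rank at most $\ell+1$.

*Properties 1 and 2.* After Step 3, the vector $v=v^*-v_0$ lies in $\Lambda$. Projecting $v^*-t$ and $t-v_0$ onto the span of $\Lambda$ shows that
$$|v|\le L\tau+\tfrac12\sum_i|b_i|\le L^3\tau.$$
Write $v=\sum x_ib_i=\sum y_ib_i^*$. For $l\ge i$, we have $|y_l|\le|v|/|b_l^*|\le2^{s/2}|v|/|b_i|$. We also have $|x_l|\le|y_l|+\frac12\sum_{l'>l}|x_{l'}|$. Downward induction on $l$ gives
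$$|x_i|\,|b_i|\le(3/2)^s2^{s/2}|v|\le L^5\tau.$$
So $|x_i|\le C_i$, and $j^*\in j_0+A$.

Every vector $\sum x_ib_i$ with $|x_i|\le C_i$ has length at most $\ell L^5\tau<1/2$. Injectivity gives the formula for $|A|$ and shows that $g_i\ne0$. Moreover $C_i\ge1$ and $\sum C_i|g_i|\le\ell L^5W\le m/4$.

*Termination.* Let $q_i$ be the generator used to learn $\theta_i$, so that $\|\theta_iq_i\|\ge1/6$. A later generator $q_l$ comes from a vector of length at most $L^5\tau=L^{-2}$. Hence $\|\theta_iq_l\|\le L^{-2}$ for $l>i$.

Suppose that $r=\lceil2\log m\rceil$ pairs have been learned. Consider a nontrivial relation $\sum_l\alpha_lq_l=0$ with $\alpha_l\in\{-1,0,1\}$, and let $i$ be its first nonzero index. Multiplying by $\theta_i$ gives $1/6\le rL^{-2}$, which is false. So the $2^r$ subset sums of $q_1,\dots,q_r$ are distinct. They lie in $[0..rm]$, which contradicts $2^r\ge m^2$.

The algorithm therefore returns within these rounds, and Property 3 holds when it does. Each round takes time $\hat O(B^2\sqrt{m/k})$. ∎

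This cost fits all four budgets. We store elements of $A$ by their coefficients. There are at most $h$ generators. By binary expansion, each element of $A$ is an explicit sum of at most $h$ signed generators whose absolute values total at most $m/4$.

**Lemma 5.6 (Routes).** Let $J$ be an interval of at least $m$ integers, and let $x,x+q\in J$. Suppose that $q$ is a sum of integer steps whose absolute values total at most $m/2$. Then one of two routes from $x$ to $x+q$ stays in $J$: all positive steps first, or all negative steps first. Consequently, $\partial(q)\le K'$ for every nonnegative $q\in A$.

*Proof.* On one side of $x$, the interval has at least $\lfloor m/2\rfloor$ positions. Move in that direction first. The remaining steps lead monotonically to $x+q$.

For the consequence, take $J=[0..m)$. If $P[x]\ne P[x+q]$, some step of the route joins different symbols. There are at most $2h$ choices of route and step, and each accounts for at most $2K$ values of $x$. ∎

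### 5.4 Few Candidates

It is known that the mismatches of a few occurrences determine those of the others [CKP, KNW]. Our routes are short, so a small sample of mismatches is enough. We correct for multiple counting as in [KL].

**Theorem 5.7.** If $|A|\le2000K'$, a good shift can be found w.h.p. within each budget.

*Proof.* For budget (b), apply amplitude amplification to the valid shifts in $j_0+A$, using the distance test. This takes time $\hat O(\sqrt k\cdot\epsilon^{-1}\sqrt{m/k})$. The other budgets need some preparation.

Call a text position $x<\lfloor m/2\rfloor$ *bad* if $T[x]\ne T[x+q]$ for some generator $q$. Call $x\ge\lfloor m/2\rfloor$ *bad* if $T[x]\ne T[x-q]$ for some generator $q$. Whenever $T[x]\ne T[x+q]$ for a generator $q$, at least one of $x$ and $x+q$ is bad.

Each bad position in $[j^*..j^*+m)$ belongs to such a pair lying inside that interval. Each generator has at most $2K+2k\le4K$ pairs there, so the interval has at most $2K'$ bad positions. Trim gives an interval $J$ whose set $E$ of bad positions has size $O(K')$.

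Call $j\in j_0+A$ *admissible* if $[j..j+m)\subseteq J$. Since $j^*$ is admissible, we can find an admissible $j_1$ in time $\hat O(\sqrt k)$.

For admissible $j$, write $j-j_1$ as a sum of at most $2h$ signed generators. By Lemma 5.6, for every $i\in[0..m)$, one of the two routes from $i+j_1$ to $i+j$ stays in $J$. Let $D_j$ consist of $0$ and all numbers $j_1+t$, where $t$ is a partial sum of either route, including the empty sum. Then $|D_j|\le4h+3$, and
$$T[i+j_1]\ne T[i+j]\quad\Longrightarrow\quad i\in E-D_j.\tag{1}$$

Let $M_j=\{i:P[i]\ne T[i+j]\}$. By (1), $M_{j_1}\subseteq M_{j^*}\cup(E-D_{j^*})$. So the local set $S=M_{j_1}\cup E$ has size $\hat O(k)$. Using (1) again, $M_j\subseteq S-D_j$ for every admissible $j$. Therefore
$$d(j)=\sum_{x\in S}w(j,x),\qquad w(j,x)=\sum_{i\in M_j\cap(x-D_j)}\frac1{|(i+D_j)\cap S|}.\tag{2}$$
These weights are at most $|D_j|$ and can be computed in $\tilde O(1)$ time.

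*Budget (a).* Apply Sum to (2) once, with error $\epsilon k/4$. Then search for an admissible $j$ whose estimate is at most $k+\epsilon k/4$. The shift $j^*$ qualifies, and every qualifying shift is good. The time is $\hat O(\epsilon^{-2}(\sqrt{m/k}+\sqrt k))$.

*Budget (d).* List $S$, and evaluate (2) exactly during the search. The time is $\hat O(\sqrt{mk}+k\sqrt k)$.

*Budget (c).* As in [HLM], we test many shifts on few copies of one state. Form a graph with an edge from pattern position $i$ to text position $i+j_1$ for every $i$. Add an edge from $x$ to $x+q$ whenever both lie in $J$ and $q$ is a generator.

At most $|M_{j_1}|+2h|E|$ edges join different symbols. Pad this set with dummy edges joining two fixed distinct symbols, and let $\kappa=\hat O(k)$ be its size. Let $s_e,t_e$ be the symbols at the ends of $e$. In time $\tilde O(\sqrt{m/k})$, we can prepare
$$|\psi\rangle=(2\kappa)^{-1/2}\sum_e|e\rangle\big(|s_e\rangle-|t_e\rangle\big).$$
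To do so, apply Sample to the padded set, let a qubit in state $|-\rangle$ choose which symbol to write, and erase that qubit by comparing the symbol with $t_e$.

Let $G_j$ be the matrix whose row $i$ sums, with signs for orientation, the edges from pattern position $i$ to $i+j_1$ and along the route to $i+j$. It is known without further queries. The sums telescope, so
$$(G_j\otimes I)|\psi\rangle=(2\kappa)^{-1/2}\sum_i|i\rangle\big(|P[i]\rangle-|T[i+j]\rangle\big).$$
This vector has squared length $d(j)/\kappa$. Every row and column of $G_j$ has absolute sum at most $4h+1$, so its squared operator norm is at most $H=(4h+1)^2$.

Compute $\tilde\kappa\in(1\pm\epsilon/20)\kappa$ by Count. Apply Theorem 4.5 to the observables $I-(G_j^\dagger G_j\otimes I)/H$ for admissible $j$, with threshold $1-(1+\epsilon/8)k/(H\tilde\kappa)$ and accuracy $\epsilon k/(8H\tilde\kappa)$. The shift $j^*$ exceeds the threshold. The output satisfies
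$$d(j)<(1+\epsilon/4)k\kappa/\tilde\kappa\le(1+\epsilon/2)k.$$
We used $\hat O(\epsilon^{-2})$ copies of $|\psi\rangle$. ∎

### 5.5 Many Candidates

When there are many candidates, we compare both strings with a periodic string, as in [CKW]. Separating the deviations by a random prime is also a standard device; see, for example, [CGKKP]. Here it lets us compute $j^*$ from its residue and a few Fourier samples.

**Theorem 5.8.** If $|A|>2000K'$, a good shift can be found with probability $\Omega(1/\log m)$ within each budget.

*Proof.* Let $A^+$ be the nonnegative part of $A$, and let $\Delta=\max A\le m/4$. By Lemma 5.6, every element of $A^+$ is a $K'$-mismatch occurrence of $P[0..m-\Delta)$ in $P$. There are more than $1000K'>576\cdot\frac43K'$ of them.

Theorem 4.3 gives a primitive $Q$ with $|Q|\le m/(128K')$. Its periodic extension $R$ to all integer positions differs from $P$ at fewer than $2K'$ positions of $[0..m-\Delta)$.

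For $q\in A^+$, the triangle inequality shows that $R[x]\ne R[x+q]$ for at most $5K'$ values $x\in[0..m-\Delta-q)$. If $|Q|\nmid q$, primitivity gives such an $x$ in every $|Q|$ consecutive positions, hence at least $64K'$ of them. So $|Q|$ divides every element of $A$. Using $q=\Delta$ to cover the end of $P$, we get $\delta_H(P,R[0..m))\le5K'$.

The number $g=\gcd(g_1,\dots,g_s)$ is thus a period of $R$. As $A^+\subseteq g\mathbb Z\cap[0,m/4]$, we have $g\le m/(4000K')$. A random substring $P[tg..(t+1)g)$ therefore agrees with $R$ with probability at least $0.99$. Choose one and assume that it does. We can now read any symbol of $R$ with one query to $P$.

Let $X=\{x:P[x]\ne R[x]\}$. The set $\{y:T[y]\ne R[y-j_0]\}$ has at most $6K'$ elements in $[j^*..j^*+m)$. Apply Trim to it, obtaining $J$. Let $Y$ consist of its elements in $J$, together with the dummy positions $[2m..2m+k)$. Then
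$$k\le\sigma:=|X|+|Y|\le U:=78K'.$$

Call $j$ *admissible* if $j\equiv j_0\pmod g$ and $[j..j+m)\subseteq J$. These shifts form an arithmetic progression containing $j^*$. For such $j$, put
$$\operatorname{win}(j)=|Y\cap[j..j+m)|,\qquad \operatorname{ov}(j)=|\{x\in X:x+j\in Y\}|.$$
Let $\operatorname{eq}(j)$ count the $x$ in the last set that also satisfy $P[x]=T[x+j]$. Checking each position gives
$$d(j)=|X|+\operatorname{win}(j)-\operatorname{ov}(j)-\operatorname{eq}(j),\qquad 0\le\operatorname{eq}(j)\le\operatorname{ov}(j).\tag{3}$$

*Budget (c).* Estimate $|X|$ and $\sigma$ by Count, and $\operatorname{win}$ by Sum. In Lemma 5.2, the quantity $\sigma\operatorname{cor}(j)/2$ equals $\operatorname{ov}(j)$ for constant labels, and $\operatorname{eq}(j)$ when the labels are the symbols. By Hoeffding's inequality, $\hat O(\epsilon^{-2})$ samples give every term of (3) within $\epsilon k/16$ for all admissible $j$. A minimizer of the estimate is good, and finding it needs no further queries.

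For the other budgets, we guess which of two cases holds.

**Case 1: $\operatorname{ov}(j^*)\le\epsilon k/8$.** Let $j$ be an admissible shift minimizing an estimate of $\operatorname{win}$ that has error at most $\epsilon k/8$. By (3),
$$d(j)\le|X|+\operatorname{win}(j^*)+\epsilon k/4\le d(j^*)+2\operatorname{ov}(j^*)+\epsilon k/4\le k+\epsilon k/2.$$
For budget (a), Sum gives such an estimate as a step function with $\hat O(\epsilon^{-2})$ pieces, and we try the first admissible shift in each piece. For budget (d), we list $Y$ and do the same with the exact function.

For budget (b), we first approximate $x\mapsto|Y\cap[0..x)|$ within $\epsilon k/64$. We use Sum if $\epsilon^{-2}\le k$, and list $Y$ otherwise. Either way, the time is $\hat O(\epsilon^{-1}\sqrt m)$, including sorting. Rounding this nondecreasing function to multiples of $\epsilon k/64$ leaves a table with $\hat O(1/\epsilon)$ entries. A scan of the table estimates $\operatorname{win}(j)$ within $\epsilon k/16$. Quantum minimum finding now takes time $\hat O(\epsilon^{-1}\sqrt m)$.

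**Case 2: $\operatorname{ov}(j^*)>\epsilon k/8$.**

*Budget (a).* Put
$$\beta_0=\frac{\epsilon k}{4U},\qquad \zeta=\frac{\beta_0^{2^a}}L,\qquad H=\lceil UL/\zeta\rceil.$$
Choose a uniformly random prime $p\in[H,2H]$. Use Lemma 5.2 with constant labels and modulus $pN$. Then $\beta:=\operatorname{cor}(j^*)\ge\beta_0$. Write $j^*=r+p\lambda$ with $0\le r<p$ and $0\le\lambda<N$.

A fixed nonzero integer of absolute value at most $4m$ is divisible by $p$ with probability $O(\log^2m/H)$. Apply this to the $O(\sigma^2)$ nonzero numbers $x'-x$ and $y-x-j^*$ arising from the pairs in Lemma 5.2. It follows that
$$\sum_{t\in\mathbb Z_N\setminus\{0\}}\operatorname{aut}(pt)+\sum_{t\in\mathbb Z_N\setminus\{\lambda\}}\operatorname{cor}(r+pt)$$
has expectation $O(U\log^2m/H)=o(\zeta)$. With probability $1-o(1)$ it is at most $\zeta$. Assume this holds.

Suppose for the moment that $r$ is known. Replace each sample $(\omega,z)$ by
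$$\omega'=\omega\bmod N,\qquad z'=z\,\mathrm e\big(-\omega r/(pN)\big).$$
Then $\mathbb E[\mathrm e(-\omega't/N)]=\operatorname{aut}(pt)$ and $\mathbb E[z'\mathrm e(-\omega't/N)]=\operatorname{cor}(r+pt)$. Let $\mu$ be the law of $\omega'$, let $f(\omega')=\mathbb E[z'\mid\omega']$, and let $\chi(\omega')=\mathrm e(\omega'\lambda/N)$. Fourier inversion gives, at every point,
$$|N\mu-1|\le\zeta,\qquad |N\mu f-\beta\chi|\le\zeta.$$
So $\mathbb E|f-\beta\chi|\le2\zeta$, and the uniform distribution is at most $3\mu$. We still have $|f|\le1$.

Choose $\omega_0\in\mathbb Z_N$ uniformly. Apply Lemma 5.3 to $\omega_0$ and to $\omega_0+N/2^i$ for $1\le i\le\log N$. By Markov's inequality and a union bound, all predictions have relative error at most $1/100$, except with probability $O(\log m/L)$. Their ratios give each $\lambda/2^i\bmod1$ within $1/50$. Once $\lambda\bmod2^{i-1}$ is known, the two possible values of this number differ by $1/2$. We thus recover $\lambda$ one bit at a time.

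The original samples do not depend on $r$. Draw them once, and fix the decoder's random choices. We obtain a deterministic circuit of size $\tilde O(B^2\zeta^{-4})$ that maps each residue modulo $p$ to a shift. With probability $1-o(1)$, it maps the correct residue to $j^*$.

To check its output, use the following identity for admissible $j$:
$$d(j)=\sum_{x\in X}\mathbf 1\big[P[x]\ne T[x+j]\big]+\sum_{y\in Y}\mathbf 1\big[y-j\in[0..m)\setminus X\big].$$
Two applications of Sum, made beforehand, estimate this within $\epsilon k/4$ for all admissible $j$. Search the $p$ residues for one whose shift is admissible and has estimate at most $k+\epsilon k/4$. The result is good. Since $p=\hat O(k/\zeta)$ and $1/\zeta=\hat O(\epsilon^{-2^a})$, the total time fits budget (a).

*Budget (b).* Build the table from Case 1, and estimate $|X|$ within $\epsilon k/16$. Guess, among $O(\log m)$ possibilities, the power of two $v$ with $v/2<\operatorname{ov}(j^*)\le v$.

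Propose a shift as follows. With probability $1/2$, choose it uniformly from $[0..W]$. Otherwise, sample $x$ from the padded set $X$ and $y$ from $Y$, and propose $y-x$, rejecting dummies. This proposes $j^*$ with probability $\Omega(\max(1/m,v/U^2))$.

For an admissible proposal $j$, count $\operatorname{ov}(j)$ and $\operatorname{eq}(j)$ with $u=4v$ and $\xi=\epsilon k/(64v)<1/8$. Reject if the first estimate exceeds $2v$. W.h.p. this does not reject $j^*$. Also, w.h.p. a surviving shift has $\operatorname{ov}(j)\le4v$, so both errors are at most $\epsilon k/16$. Flag a surviving shift if the estimate of (3) is at most $k+\epsilon k/4$.

Amplitude amplification returns a good shift in time
$$\hat O\left(\min\Big(\sqrt m,\frac U{\sqrt v}\Big)\Big(\frac1\epsilon+\sqrt{\frac mk}+\frac{\sqrt{mv}}{\epsilon k}\Big)\right)=\hat O(\epsilon^{-1}\sqrt m).$$
Here we used $U=\hat O(k)$ and $v>\epsilon k/8$.

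*Budget (d).* List $X$ and $Y$, and choose a random prime $p\in[U,2U]$. By the divisibility estimate above, with probability at least $1/2$ only $\tilde O(U)$ pairs $(x,y)$ satisfy $y-x\equiv j^*\pmod p$.

Given a residue $r$, enumerate the pairs with $y-x\equiv r$ by sorting, and abort if there are too many. Group them by $y-x$. Formula (3) then gives $d(j)$ for every admissible $j\equiv r$ with $\operatorname{ov}(j)>0$, in total time $\hat O(k)$. Searching over $r$ for a shift with $d(j)\le k$ takes time $\hat O(k^{3/2})$. ∎

### 5.6 Approximate Pattern Matching

We can now assemble the algorithm.

*Proof of Theorem 3.2.* First assume that $m$ is large and $k\le m/L^{18}$.

> **Algorithm 3: Match**
>
> 1. Split $[0..n-m]$ into $O(n/W)$ intervals of at most $W+1$ shifts. Choose one uniformly and restrict $T$ to the corresponding block.
> 2. Run Algorithm 2. According to $|A|$, run the algorithm of Theorem 5.7 or Theorem 5.8. Stop any subroutine that exceeds its budget.
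> 3. If the result is a valid shift $j$, run the distance test with $t=(1+\epsilon/2)k$, and raise the flag if it accepts.
> 4. Apply amplitude amplification to Steps 1–3 with $p_0=\Theta(W/(n\log m))$. Return $(j,1)$ if this gives a flagged shift $j$, and $(0,0)$ otherwise.

If a $k$-mismatch occurrence exists, Steps 1–3 raise the flag with probability $\Omega(W/(n\log m))$. On every input, they flag a shift with $d(j)>(1+\epsilon)k$ with probability at most $n^{-c}$, for a constant $c$ of our choice. Correctness follows from Theorem 4.1.

The distance test fits every budget because $\epsilon\ge1/(2k)$. Amplification multiplies each budget by $\hat O(\sqrt{n/m})$. Since $\hat O(B^2)\subseteq\tilde O(m^\gamma)$, this gives (a)–(d).

Now suppose that $k>m/L^{18}$ or that $m$ is bounded. Then $m/k=\hat O(1)$. Searching all shifts with the distance test, as in [HS], takes time $\hat O(\epsilon^{-1}\sqrt n)$. This gives (a), (b) and (d).

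For (c) in this range, use blocks of at most $m$ shifts. Apply Lemma 5.2 to all positions of the pattern and the block, labelled by their symbols. Then $d(j)=m-\sigma\operatorname{cor}(j)/2$. As in the scanning decoder of [Sha], $\hat O(\epsilon^{-2})$ samples estimate all these distances within $\epsilon k/4$. Take a minimizer, test it, and amplify over the $O(n/m)$ blocks.

The lower bound is a routine reduction, similar to those in [Mon, JN]. Let $P[i]=i$. Let $T$ consist of $\lfloor n/m\rfloor$ copies of $P$, followed by copies of a new symbol $\#$. In each copy of $P$, choose $\lfloor m/(3k)\rfloor$ disjoint cells of length $3k$. Give each cell an input bit, and overwrite the cell with $\#$ if its bit is $0$.

A copy whose bits are all $1$ gives distance $0$. Every other shift has distance at least $3k>(1+\epsilon)k$. So the algorithm computes an OR of $\lfloor n/m\rfloor$ ANDs, each on $\lfloor m/(3k)\rfloor$ bits. This requires $\Omega(\sqrt{n/k})$ queries [Amb]. ∎

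## 6 Further Direction

For $k>\sqrt m$, the term $\sqrt{nk/m}$ dominates our running time. Part (c) shows that, for constant $\epsilon$, no query lower bound can account for it. Can this term be removed, in particular when $k=\Theta(m)$?

The constants in our bounds grow very quickly as $\gamma$ decreases. It would be useful to replace $m^\gamma$ by a polylogarithmic factor, and to find the correct dependence on $\epsilon$.
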